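# Finite stability conditions and the cluster fan: a short proof without invariant theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chindris proved that a rational weight on an acyclic quiver has finitely many stable representations exactly when it lies in the cluster fan. We give a short proof, valid in every characteristic, that uses no semi-invariants, moduli spaces or silting theory. If there are finitely many stable representations, a dimension count shows that the tilted heart of the weight has finite length. The required rigid representation is then a largest module with a prescribed top in that heart.

## 1. The theorem

Let $Q$ be a finite quiver without oriented cycles, and let $K$ be an algebraically closed field. A *module* is a finite-dimensional representation of $Q$ over $K$. Write $P_i$ and $I_i$ for the indecomposable projective and injective modules at a vertex $i$, and put $\gamma_i=\underline{\dim}\,P_i$. The Euler form is

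$$\langle x,y\rangle=\sum_{i\in Q_0}x(i)y(i)-\sum_{a:i\to j}x(i)y(j).$$

Every linear form on $\mathbb Q^{Q_0}$, or *weight*, equals $\sigma_\alpha=\langle\alpha,-\rangle$ for a unique $\alpha\in\mathbb Q^{Q_0}$. We evaluate forms on modules through their dimension vectors.

A module $M$ is *$\sigma$-semistable* if $\sigma(M)=0$ and $\sigma(U)\le0$ for every submodule $U$. It is *$\sigma$-stable* if, in addition, $M\neq0$ and $\sigma(U)<0$ for $0\ne U\subsetneq M$. Stable modules are always counted up to isomorphism.

A module $V$ is *rigid* if $\operatorname{Ext}^1(V,V)=0$. A *real Schur root* is the dimension vector of a rigid module with endomorphism ring $K$. Let $C$ be a set consisting of real Schur roots and vectors $-\gamma_i$. It is *compatible* if, for all real Schur roots $\beta,\beta'\in C$:

- $\operatorname{Ext}^1$ vanishes on a general pair of modules of dimension vectors $\beta,\beta'$;
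- $\beta(i)=0$ whenever $-\gamma_i\in C$.

Let $\operatorname{Cone}(C)$ be the set of nonnegative rational combinations of elements of $C$.

**Theorem 1** (Chindris [Ch, Theorem 1.1], in characteristic zero).

(a) *The cones $\operatorname{Cone}(C)$, for $C$ compatible, form a simplicial fan.*

(b) *For $\alpha\in\mathbb Q^{Q_0}$, there are finitely many $\sigma_\alpha$-stable modules if and only if $\alpha$ lies in one of these cones.*

Thus the image of the cluster fan under $\alpha\mapsto\sigma_\alpha$ is a fan covering of the cone of finite stability conditions.

### Previous work

Chindris proves (b) by invariant theory. His proof uses:

- King's moduli spaces [K];
- the saturation and reciprocity theorems of Derksen and Weyman, which they derive from the First Fundamental Theorem for semi-invariants [DW1];
- the extension of saturation to virtual dimension vectors [IOTW];
- the $\sigma$-stable decomposition [DW2];
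- the characterization of dense orbits by multiplicity-free rings of semi-invariants.

The closest later results concern arbitrary finite-dimensional algebras, where the $g$-fan replaces the cluster fan.

Asai [A1, Theorem 3.17] showed that a rational weight with *no* stable module lies in the interior of a maximal cone. He uses the Koenig–Yang correspondence between hearts of finite length and silting objects.

Asai [A2, Theorem 1.4] later showed that an integral weight lies in the fan exactly when its torsion class (the class $\mathcal T$ of Section 5) is generated by one module. This uses [A1] and a theorem of Asai and Iyama [AI, Theorem 4.3] that comes from invariant theory.

Starting from a rational weight outside the fan, Mousavand and Paquette [MP] construct infinitely many modules that are stable for a weight which is in general different. That construction does not give (b). For example, take three arrows $1\to2$ and $\alpha=(1,1)$. Their modules have dimension vector at most $(1,1)$, while the dimension vector of a $\sigma_\alpha$-stable module is a multiple of $(2,1)$.

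### What is new

The contribution is the proof in Section 5 of the harder implication, that finitely many stable modules force $\alpha$ into the fan. It constructs the rigid module directly. To my knowledge, it is the first proof of this implication without invariant theory. It uses none of the theorems above, no Koenig–Yang correspondence and no Auslander–Reiten theory.

Sections 3 and 4 prove the remaining parts of Theorem 1 by short standard arguments. The only inputs are the textbook facts in Section 2.

## 2. Standard facts

Write $\hom$ and $\operatorname{ext}$ for the dimensions of $\operatorname{Hom}$ and $\operatorname{Ext}^1$. Write $\operatorname{rep}(\beta)$ for the affine space of representations of dimension vector $\beta$.

**(F1) Heredity** [CB, H]. We have $\langle M,N\rangle=\hom(M,N)-\operatorname{ext}(M,N)$ and $\langle P_i,x\rangle=x(i)=\langle x,I_i\rangle$. The functor $\operatorname{Ext}^1(M,-)$ is right exact, and quotients of injective modules are injective. The bounded derived category $D^b$ of modules has finite-dimensional Hom spaces, and each of its objects is the direct sum of its shifted cohomology modules.

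**(F2) Rigid modules** [CB]. An indecomposable rigid module has endomorphism ring $K$. The orbit of a rigid module is open in its representation space. Hence a rigid module is determined by its dimension vector.

**(F3) Semistability** [K]. The $\sigma$-semistable modules form an exact abelian subcategory whose simple objects are the stable modules. Semistability is open in $\operatorname{rep}(\beta)$, because having a submodule of a given dimension vector is a closed condition.

**(F4) Tilting a torsion pair** [HRS, §I.2]. Let $(\mathcal T,\mathcal F)$ be a torsion pair. This means that $\operatorname{Hom}(\mathcal T,\mathcal F)=0$ and every module has a submodule in $\mathcal T$ with quotient in $\mathcal F$. Then

$$\mathcal H=\{X\in D^b: H^{-1}X\in\mathcal F,\ H^0X\in\mathcal T,\ H^kX=0\text{ for }k\neq-1,0\}$$

is an abelian category. Its short exact sequences are the distinguished triangles with all three terms in $\mathcal H$.

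## 3. The fan

An *expansion* of $\alpha\in\mathbb Z^{Q_0}$ is an expression $\alpha=\sum_{c\in C}m_cc$, where $C$ is a finite compatible set and the $m_c$ are positive integers. The decomposition (1) below is that of [IOTW, Lemma 5.3.2].

**Lemma 2.** *Every $\alpha\in\mathbb Z^{Q_0}$ can be written uniquely as*

$$\alpha=d-\sum_i e(i)\gamma_i,\qquad d,e\in\mathbb Z_{\ge0}^{Q_0}\text{ with disjoint supports}.\tag{1}$$

*It has an expansion if and only if there is a rigid module of dimension vector $d$. The expansion is then unique.*

*Proof.* Number the vertices so that arrows go from smaller to larger numbers. Since $\gamma_j(i)$ counts the paths from $j$ to $i$, equation (1) says

$$d(i)-e(i)=\alpha(i)+\sum_{j<i}e(j)\gamma_j(i).$$

This determines $d(i)$ and $e(i)$ recursively, as the positive and negative parts of the right side.

Let $E_\beta$ be the rigid module belonging to a real Schur root $\beta$. By (F2), a general pair of modules of dimension vectors $\beta,\beta'$ is isomorphic to $(E_\beta,E_{\beta'})$. So an expansion gives a rigid module $V=\bigoplus_\beta E_\beta^{m_\beta}$ that vanishes at every $i$ with $-\gamma_i\in C$. By uniqueness in (1), $V$ has dimension vector $d$, and the coefficient of $-\gamma_i$ is $e(i)$. By (F2) and Krull–Schmidt, $d$ determines the roots $\beta$ and their coefficients.

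Conversely, decomposing a rigid module of dimension vector $d$ into indecomposables turns (1) into an expansion. ∎

*Proof of Theorem 1(a).* Subsets of compatible sets are compatible. By Lemma 2 and clearing denominators, a vector has at most one expression as a positive rational combination of a compatible set. A nontrivial linear relation in a compatible set would give two such expressions, by separating its positive and negative terms. So compatible sets are linearly independent. The same uniqueness gives $\operatorname{Cone}(C)\cap\operatorname{Cone}(C')=\operatorname{Cone}(C\cap C')$, which is a face of both cones. ∎

Positive scaling does not change stability, and a rational vector lies in the fan exactly when a positive multiple of it has an expansion. So Theorem 1(b) follows from the next statement.

**Proposition 3.** *Write $\alpha\in\mathbb Z^{Q_0}$ as in (1), and put $\sigma=\sigma_\alpha$. There are finitely many $\sigma$-stable modules if and only if there is a rigid module of dimension vector $d$.*

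Let $Q'$ be the full subquiver on the vertices with $e(i)=0$. Its representations are the modules that vanish on the support of $e$. They are closed under submodules, quotients and extensions. The vector $d$ is supported on $Q'$, and $\sigma=\langle d,-\rangle$ on representations of $Q'$.

## 4. A rigid module leaves finitely many stable modules

This is the classical perpendicular category argument, based on Bongartz's universal extension [B]; see [GL, S1, IT].

Let $V$ be rigid of dimension vector $d$. For every module $M$,

$$\sigma(M)=\hom(V,M)-\operatorname{ext}(V,M)-\sum_i e(i)\dim M(i).\tag{2}$$

Let $tM$ be the sum of the images of all maps $V\to M$. It is a quotient of a power of $V$, so it is supported on $Q'$ and $\operatorname{Ext}^1(V,tM)=0$. Since $\operatorname{Hom}(V,tM)=\operatorname{Hom}(V,M)$, it follows that

$$\sigma(tM)=\hom(V,M),\qquad \operatorname{Hom}(V,M/tM)=0.$$

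If $S$ is stable, then $\sigma(tS)\le0$, so $\operatorname{Hom}(V,S)=0$. Now (2) and $\sigma(S)=0$ show that $\operatorname{Ext}^1(V,S)=0$ and that $S$ is supported on $Q'$. We may therefore replace $Q$ by $Q'$ and assume $e=0$.

Put $A=\bigoplus_iP_i$. Choose an extension

$$0\to A\to B\to V^r\to0$$

whose $r$ components form a basis of $\operatorname{Ext}^1(V,A)$. The connecting map $\operatorname{Hom}(V,V^r)\to\operatorname{Ext}^1(V,A)$ is onto, so $\operatorname{Ext}^1(V,B)=0$. Hence $G=B/tB$ satisfies $\operatorname{Hom}(V,G)=\operatorname{Ext}^1(V,G)=0$. By (2), applied to $G$ and its submodules, $G$ is semistable.

For a stable $S$, choose a nonzero map $A\to S$. It extends to $B$ because $\operatorname{Ext}^1(V,S)=0$. The extension kills $tB$ because $\operatorname{Hom}(V,S)=0$. So there is a nonzero map $G\to S$. Thus $S$ is one of the finitely many composition factors of $G$ in the category of semistable modules. ∎

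## 5. Finitely many stable modules give a rigid module

Assume that there are finitely many stable modules. A stable representation of $Q'$ is also stable as a representation of $Q$. So we may replace $Q$ by $Q'$ and assume

$$\sigma=\langle d,-\rangle,\qquad d\in\mathbb Z_{\ge0}^{Q_0}.$$

### Step 1. A dimension count

Counts of the following kind go back to Schofield [S2]; compare [MP, Lemma 2.2].

**Lemma 4.** *For every nonzero semistable module $W$, there is a stable module $S$ with $\langle S,W\rangle>0$.*

*Proof.* Put $\beta=\underline{\dim}\,W$ and $R=\operatorname{rep}(\beta)$. For a stable $S$, let $Z_S$ be the variety of pairs $(M,\varphi)$, where $M\in R$ and $\varphi:S\to M$ is an injective homomorphism.

The semistable locus of $R$ is open and nonempty, and each of its points has a stable submodule. There are finitely many stable modules and $R$ is irreducible. So for some $S$, the projection $Z_S\to R$ has dense image. Its nonempty fibres have positive dimension, because $\varphi$ can be rescaled. Hence $\dim Z_S>\dim R$.

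Put $s=\underline{\dim}\,S$. The tuples of injective linear maps $\varphi(i):S(i)\to K^{\beta(i)}$ form a variety of dimension $\sum_i s(i)\beta(i)$. Fix such a tuple. For an arrow $a:i\to j$, the equation $M(a)\varphi(i)=\varphi(j)S(a)$ prescribes $M(a)$ on a subspace of dimension $s(i)$. This imposes $s(i)\beta(j)$ independent affine conditions. Therefore $\dim Z_S=\dim R+\langle s,\beta\rangle$, and so $\langle s,\beta\rangle>0$. ∎

### Step 2. The tilted heart has finite length

Following [BKT, §3.1], put

$$\begin{aligned}
\mathcal T&=\{M:\sigma(N)\ge0\text{ for every quotient }N\text{ of }M\},\\
\mathcal F&=\{M:\sigma(U)<0\text{ for every nonzero submodule }U\text{ of }M\}.
\end{aligned}$$

This is a torsion pair. Considering the image of a map shows that $\operatorname{Hom}(\mathcal T,\mathcal F)=0$. If $U$ is maximal among the submodules of $M$ on which $\sigma$ is largest, then $U\in\mathcal T$ and $M/U\in\mathcal F$.

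Let $\mathcal H$ be the abelian category of (F4). The idea of using this heart is taken from [A1]. It contains $\mathcal T$ as a full subcategory, and it has three properties that we need.

**(H1)** *A subobject in $\mathcal H$ of an object of $\mathcal T$ lies in $\mathcal T$. An epimorphism in $\mathcal H$ induces a surjection on $H^0$. A sequence $0\to X\to Y\to Z\to0$ with terms in $\mathcal T$ is exact in $\mathcal H$ if and only if it is an exact sequence of modules.*

This follows from (F4) and the cohomology sequence of a short exact sequence in $\mathcal H$:

$$0\to H^{-1}X\to H^{-1}Y\to H^{-1}Z\to H^0X\to H^0Y\to H^0Z\to0.$$

**(H2)** *The function $\sigma(X)=\sigma(H^0X)-\sigma(H^{-1}X)$ is additive on short exact sequences in $\mathcal H$. Its values are nonnegative integers, and it vanishes exactly on the semistable modules.*

Additivity follows from the same cohomology sequence. The rest follows from the definitions of $\mathcal T$ and $\mathcal F$.

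**(H3)** *Injective modules lie in $\mathcal T$, and every object of $\mathcal H$ is a subquotient in $\mathcal H$ of an injective module. In particular, every object of $\mathcal H$ is a quotient of an object of $\mathcal T$.*

The first claim holds because quotients of injectives are injective and $\sigma(I_i)=d(i)\ge0$. By (F1), an object of $\mathcal H$ has the form $T\oplus F[1]$ with $T\in\mathcal T$ and $F\in\mathcal F$. Choose embeddings $T\subseteq I$ and $F\subseteq J$ into injective modules. The triangles

$$T\to I\to I/T\qquad\text{and}\qquad J\to J/F\to F[1]$$

are short exact sequences in $\mathcal H$. So $T\oplus F[1]$ is a quotient of the subobject $T\oplus J/F$ of the injective module $I\oplus J/F$.

**Lemma 5.** *Every object of $\mathcal H$ has finite length.*

*Proof.* Otherwise some object $X$ has an infinite, strictly monotone chain of subobjects $X_0,X_1,\dots$. The integers $\sigma(X_k)$ are monotone and lie between $0$ and $\sigma(X)$. After dropping finitely many terms, we may assume they are all equal. By (H2), the quotient of any term by a smaller one is then a semistable module.

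Suppose the chain descends. By (H1), the modules $X_0/X_k$ have strictly increasing dimensions and are all quotients of the module $H^0X_0$. This is impossible.

Suppose the chain ascends, and put $W_k=X_k/X_0$. For every stable $S$,

$$\langle S,W_k\rangle\le\hom(S,W_k)\le\hom(S,X/X_0).$$

A sequence of integers that is bounded above has an infinite nonincreasing subsequence. Apply this successively for the finitely many stable modules. We obtain $k<l$ such that

$$\langle S,W_l/W_k\rangle=\langle S,W_l\rangle-\langle S,W_k\rangle\le0\qquad\text{for every stable }S.$$

Since $W_l/W_k$ is nonzero and semistable, this contradicts Lemma 4. ∎

### Step 3. The rigid module

We adapt Gabber's construction of projective covers as maximal essential extensions; see [D, Proposition 2.14].

**Lemma 6.** *For every epimorphism $Y\to X$ in $\mathcal H$, there is a map $M\to Y$ with $M\in\mathcal T$ such that the composite $p:M\to X$ is an epimorphism in $\mathcal H$ and*

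$$\hom(M,L)=\hom(X,L)\qquad\text{for every simple object }L\text{ of }\mathcal H.$$

*Proof.* By (H3), there are maps $M\to Y$ with $M\in\mathcal T$ for which $p$ is an epimorphism. Choose one where $M$ has least length in $\mathcal H$.

Suppose that some $g:M\to L$ is nonzero on $\ker p$. Since $L$ is simple, $\ker g+\ker p=M$. So the proper subobject $\ker g$ maps onto $X$. It lies in $\mathcal T$ by (H1), which contradicts the choice of $M$. Hence every map $M\to L$ factors uniquely through $p$. ∎

Call $M\in\mathcal T$ *admissible* if

$$\hom(M,L)=\sigma(L)\qquad\text{for every simple object }L\text{ of }\mathcal H.$$

*Admissible modules exist.* By (H3) and Lemma 5, every simple object $L$ is one of the finitely many composition factors of $\bigoplus_iI_i$ in $\mathcal H$. By Schur's lemma, $\operatorname{End}L=K$. Apply Lemma 6 to the identity of $\bigoplus_L L^{\sigma(L)}$.

*Their dimensions are bounded.* Let $M$ be admissible. Left exactness of $\operatorname{Hom}(M,-)$ and induction on length give $\hom(M,X)\le\sigma(X)$ for all $X\in\mathcal H$. In particular,

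$$\dim M(i)=\hom(M,I_i)\le\sigma(I_i)=d(i).\tag{3}$$

Let $V$ be an admissible module of largest total dimension.

*The object $V$ is projective in $\mathcal H$.* Given an epimorphism $Y\to V$, Lemma 6 provides an admissible $M$ and a composite epimorphism $M\to Y\to V$. By (H1), this composite is a surjection of modules. By maximality of $\dim V$, it is an isomorphism. So $Y\to V$ splits.

It follows that $\hom(V,-)$ is additive on short exact sequences in $\mathcal H$. It agrees with $\sigma$ on simple objects, and hence on all objects. So (3) is an equality for $V$, which means $\underline{\dim}\,V=d$.

Finally, let $0\to V\to E\to V\to0$ be an exact sequence of modules. Torsion classes are closed under extensions, so $E\in\mathcal T$. The sequence is therefore exact in $\mathcal H$, and it splits. Thus $V$ is rigid.

This proves Proposition 3 and Theorem 1. ∎

## 6. Two by-products

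**The fan is smooth.** Let $\alpha$ be a lattice point of $\operatorname{Cone}(C)$. By Theorem 1(b), Proposition 3 and Lemma 2, it has an expansion. By uniqueness, its coefficients with respect to $C$ are integers. So the linearly independent set $C$ generates all lattice points of its cone, and it extends to a basis of $\mathbb Z^{Q_0}$.

**A rational weight has either at most $|Q_0|$ stable modules, or infinitely many of one dimension vector.** The proof of Lemma 4 applies to any weight with finitely many stable modules in each dimension vector. For such a weight, suppose the dimension vectors of pairwise nonisomorphic stable modules satisfy a nontrivial linear relation. This gives two nonzero direct sums $W,W'$ of stable modules with the same dimension vector and no common summand. Lemma 4 gives a stable $S$ with $\langle S,W\rangle=\langle S,W'\rangle>0$. Then $S$ maps nontrivially to both sums, so it is a summand of both. This contradiction shows that the dimension vectors are linearly independent.
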